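\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\newtheorem{ques}[tm]{Question}
\swapnumbers
\newtheoremstyle{claimstyle}{}{}{\normalfont}{}{\scshape}{.}{.5em}{}
\theoremstyle{claimstyle}
\newtheorem{clm}{Claim}

\newcommand{\sub}{\subseteq}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\her}{\mathcal{H}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Card}{\mathrm{Card}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\BPFA}{\mathsf{BPFA}}
\newcommand{\seq}[1]{\langle #1\rangle}
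\DeclareMathOperator{\cof}{cof}

\title{$\omega_1$-sequences $\Sigma_1$ in Card under Martin's Maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
V\"a\"an\"anen and Welch, and then Schlutzenberg, found models with large
cardinals in which the power set operation is $\Sigma_1$ in the predicate
$\Card$ of all cardinals. We show that Martin's Maximum implies a global
fragment of this property outright: the operation $x\mapsto[x]^{\leq\om_1}$ is
$\Sigma_1$ in $\Card$ and an ordinal parameter. The main step is a proof of the
Caicedo--Veli\v{c}kovi\'c conjecture for models with the same theory. Under
Martin's Maximum, an inner model which has the same cardinals as $V$, and agrees
with $V$ about one particular sentence, contains every $\om_1$-sequence of
ordinals. Analogous results hold above a strongly compact cardinal.
\end{abstract}

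Call a relation $\Sigma_1^{\Card}$ if it has a definition of the form
$\exists\alpha\in\OR\,[\varphi(\vec x,\Card\cap\alpha)]$, with $\varphi$ a
$\Sigma_1$ formula of the language of set theory. V\"a\"an\"anen and Welch
\cite{VW} proved that the power set operation is $\Sigma_1^{\Card}$ in extender
models below a Woodin cardinal, and Schlutzenberg \cite{Sch} obtained a model of
this with two Woodin cardinals. The property is destroyed by adding a Cohen real
(see \cite{VW}), so the usual large cardinal axioms do not imply it. We ask here
how much of it is \emph{implied} by strong axioms. Since a $\Sigma_1^{\Card}$
statement can be verified inside any model with the true cardinals, the issue is
which sets such a model must contain.

Veli\v{c}kovi\'c \cite{Vel} showed that under Martin's Maximum ($\MM$), every
inner model with the true $\om_2$ contains $\pow(\om_1)$. Caicedo and
Veli\v{c}kovi\'c \cite{CV} reached the same conclusion when both models satisfy
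$\BPFA$. They conjectured a global version (see \cite[Conjecture 1]{Via} and
\cite[Conjecture 2.1]{GT}):
\begin{quote}
\emph{Models $W\sub V$ of $\MM$ with the same cardinals have the same
$\om_1$-sequences of ordinals.}
\end{quote}
Viale \cite{Via} proved, among other partial results, that such a $W$ is correct
about cofinality $\om$, and that no strong limit cardinal of cofinality $\om_1$
is regular in $W$. We prove the conjecture for elementarily equivalent models,
and obtain with it the corresponding definability result. Below, $\Phi$ is a
specific sentence about singular cardinals, given in Definition \ref{dfn:Phi}.

\begin{tm}\label{tm:MM}
Assume $\MM$. Then:
\begin{enumerate}
\item Let $W$ be an inner model of $\ZFC$ with the same cardinals as $V$. If $W$
and $V$ agree about $\Phi$ (in particular, if they have the same theory), then
$W$ contains every $\om_1$-sequence of ordinals.
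\item The operation $x\mapsto[x]^{\leq\om_1}$ is $\Sigma_1^{\Card}$ in one
ordinal parameter.
\end{enumerate}
\end{tm}

\begin{tm}\label{tm:sc}
Let $\delta$ be strongly compact. Then:
\begin{enumerate}
\item Let $W$ be an inner model of $\ZFC$ with the same cardinals as $V$ and with
$V_\delta\sub W$. If $W$ and $V$ agree about $\Phi$, then $W$ contains every
sequence of ordinals of length $<\delta$.
\item The operation $x\mapsto[x]^{<\delta}$ is $\Sigma_1^{\Card}$ in $V_\delta$
and one ordinal parameter.
\end{enumerate}
\end{tm}

\begin{rem}
We do not settle the conjecture for arbitrary pairs of models of $\MM$. The proof
shows that in any counterexample, $\Phi$ is true in the inner model and false in
the outer one. So the conjecture holds for the theory $\MM+\Phi$, and also for
the theory $\MM+\neg\Phi$. Moreover, if $W_0\sub W_1\sub W_2$ are models of $\MM$
with the same cardinals, then $W_1$ has the same $\om_1$-sequences of ordinals as
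one of the other two.
\end{rem}

\begin{rem}
Neither part of Theorem \ref{tm:MM} holds with $\om_2$ in place of $\om_1$. Over
a model $V_0$ of $\MM$, add mutually generic Cohen subsets $G,G'$ of $\om_2$.
This preserves cardinals and $\MM$ \cite{Lar}, and by homogeneity $V_0[G]$ and
$V_0[G,G']$ satisfy the same statements about ordinals. So a $\Sigma_1^{\Card}$
formula with ordinal parameters which holds of $\pow(\om_2)$ in $V_0[G,G']$ also
holds there of $\pow(\om_2)\cap V_0[G]$.

Also, to get $[\lambda]^\om\sub W$ one has to use cardinals well above $\lambda$.
Suppose $j:V\to W$ is elementary, with critical sequence $\seq{\kappa_n}_{n<\om}$
converging to $\lambda$, and $V_\lambda\sub W$. Then $W$ has the same theory as
$V$ and the same cardinals below $\lambda^{+\kappa_0}$. But
$\seq{j[\kappa_n]}_{n<\om}\notin W$ by Kunen's theorem, so
$[\lambda]^\om\not\sub W$.
\end{rem}

The sentence $\Phi$ asserts some weak instances of Chang's conjecture.

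\begin{dfn}\label{dfn:Phi}
Let $\Delta\leq\mu$ be limit cardinals, with $\mu$ singular. Say that $\mu$
\emph{reflects below} $\Delta$ iff for every sequence
$\seq{x_\beta}_{\beta<\mu^+}$ of subsets of $\mu$, each of size $\leq\cof(\mu)$,
there are unboundedly many cardinals $\nu<\Delta$ such that
\[ \text{for some }S\sub\mu^+,\qquad |S|=\nu^+\quad\text{and}\quad
\Big|\bigcup_{\beta\in S}x_\beta\Big|\leq\nu. \]
Given an infinite cardinal $\lambda$, and using ordinal arithmetic in the
exponents, set
\[ \kappa_\xi=\lambda^{+(\xi+1)}\ \ (\xi<\lambda),\qquad
\lambda_n=\lambda^{+(\lambda\cdot n)}\ \ (n<\om),\qquad
\eta=\sup_{n<\om}\lambda_n,\qquad\Theta=\eta^{+\eta}. \]
Let $\Phi(\lambda)$ say that there is a limit cardinal $\Delta\in(\eta,\Theta)$
with $\cof(\Delta)>\lambda$ such that for every $\xi<\lambda$, some singular
cardinal $\mu\in[\Delta,\Theta)$ of cofinality $\kappa_\xi$ reflects below
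$\Delta$. Let $\Phi$ say that $\Phi(\lambda)$ holds for all sufficiently large
cardinals $\lambda$.
\end{dfn}

Fix a finite sub-theory $\ZFC^*$ of $\ZFC$ which proves the finitely many
theorems of $\ZFC$ that we apply inside $W$ below. Say that $W$ is
\emph{cardinal correct} iff $W$ is a transitive set, $W\models\ZFC^*$ and
$\Card^W=\Card\cap W$. Both theorems follow from the next one.

\begin{tm}\label{tm:main}
Let $W$ be cardinal correct, and suppose that either
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\MM$ holds and $\delta=\om_2$, or
\item $\delta$ is strongly compact and $V_\delta\in W$.
\end{enumerate}
Let $\lambda\in W$ be a cardinal such that $\lambda\geq\delta$ and
$[\lambda]^{<\delta}\not\sub W$. Then $\Phi(\lambda)$ is true in $W$ and false
in $V$.
\end{tm}

\begin{proof}[Proof of Theorems \ref{tm:MM} and \ref{tm:sc}, given Theorem
\ref{tm:main}]
Under $\MM$, let $\delta=\om_2$. Note that $\Phi(\lambda)$ depends only on
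$\her_{\Theta^{++}}$. For part 1, suppose that $W$ omits a sequence of ordinals
of length $<\delta$. Then $[\lambda]^{<\delta}\not\sub W$ for all large
$\lambda$. Applying Theorem \ref{tm:main} to rank initial segments of $W$, we get
$W\models\Phi$ and $V\models\neg\Phi$.

For part 2, consider pairs $(W,\lambda)$ such that $W$ is cardinal correct,
$\lambda\in W$ is a cardinal $\geq\delta$, and in case (B), $V_\delta\in W$. If
$\Phi$ is true, fix $\alpha_0$ such that $\Phi(\lambda)$ holds for all cardinals
$\lambda\geq\alpha_0$, and call such a pair \emph{certified} iff
$\lambda\geq\alpha_0$. If $\Phi$ is false, call it \emph{certified} iff
$W\models\neg\Phi(\lambda)$. Either way there are certified pairs with $\lambda$
arbitrarily large (take $W$ of the form $V_\alpha$), and by Theorem
\ref{tm:main}, every certified pair has $[\lambda]^{<\delta}\sub W$. So
$y=[x]^{<\delta}$ iff there are a certified $(W,\lambda)$ and an injection
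$g:x\to\lambda$ such that
\[ y=\big\{g^{-1}[a]\bigm|a\in([\lambda]^{<\delta})^W\big\}. \]
This is $\Sigma_1^{\Card}$ in the stated parameters.
\end{proof}

It remains to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{tm:main}]
Fix $s\in[\lambda]^{<\delta}\setminus W$. Let $\chi=\om_1$ in case (A) and
$\chi=|s|$ in case (B).

Here is the plan. We build large elementary substructures of a level of $W$ which
are closed under $\chi$-sequences in $V$, and call them hulls. A hull can be
enlarged so as to contain any given element, or to be cofinal in any given
successor cardinal. But no hull includes $s$, so every hull omits some
$\kappa_\xi$. We use this twice. First, a hull must have long gaps, so that its
cardinality below $\mu$ can lag far behind $\mu$, and this yields reflection in
$W$. Second, reflection in $V$ would yield a hull containing $\kappa_\xi$ for
every $\xi\in s$.

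The closest earlier arguments concern cardinal preserving embeddings. Goldberg
\cite{Gol} refuted such embeddings $V\to M$ from a proper class of strongly
compact cardinals. Goldberg and Thei \cite{GT} refuted such embeddings $M\to V$,
by deriving both the existence and the non-existence of good scales. We follow
them in playing compactness against incompactness, with hulls in place of the
range of an embedding. Hulls need not collapse to cardinal correct models, and
Claim \ref{clm:cover} is what makes up for this.

By \cite{FMS} in case (A) and \cite{Sol} in case (B),
\begin{equation}\label{eq:arith}
\eps^\chi\leq\eps^+\text{ for all cardinals }\eps\geq\delta,
\end{equation}
and in case (A), $2^{\om_1}=\om_2$. Since $W$ computes cardinalities correctly,
(\ref{eq:arith}) holds in $W$ too.

We begin with some pcf theory. For ordinal functions on a regular cardinal
$\kappa$, or on an unbounded subset of it, $<^*$ denotes eventual domination. We
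use two theorems of Shelah \cite{She}; see \cite[Theorem 2.23]{AM} for the first
and \cite[Lemma 2.19 and Theorem 2.15]{AM} for the second.
\begin{enumerate}[label=(P\arabic*)]
\item If $\eps$ is singular of uncountable cofinality $\kappa$, then there is an
increasing continuous sequence $\seq{\eps_\alpha}_{\alpha<\kappa}$ of cardinals,
cofinal in $\eps$, such that $(\prod_\alpha\eps_\alpha^+,<^*)$ has true
cofinality $\eps^+$.
\item Let $\kappa$ and $\theta\geq\kappa^{+4}$ be regular, and let
$\seq{f_\beta}_{\beta<\theta}$ be $<^*$-increasing in ${}^\kappa\OR$. Suppose that
whenever $\cof(\beta)=\kappa^{+3}$, the function $f_\beta$ is pointwise above
$f_{\beta'}$ for club many $\beta'<\beta$. Then the sequence has an exact upper
bound $h$ with $\cof(h(\alpha))>\kappa$ for all $\alpha$.
\end{enumerate}
Given a $<^*$-increasing sequence $\vec f$ in ${}^\kappa\OR$, call a limit
ordinal $\beta$ \emph{weakly good} iff there are unbounded sets $D\sub\beta$ and
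$I\sub\kappa$ such that $\seq{f_d(\alpha)}_{d\in D}$ is strictly increasing for
each $\alpha\in I$. The first claim consists of standard consequences of (P1) and
(P2), which we prove in the form needed.

\begin{clm}\label{clm:pcf}
The following hold in $W$.
\begin{enumerate}[label=(\alph*)]
\item If $\delta\leq\rho\leq\eps$ are cardinals, then $[\eps]^{\leq\rho}$ has a
$\sub$-cofinal subset of size $\leq\eps^+$.
\item Let $\mu$ be singular with $\kappa=\cof(\mu)\geq\delta$. There is a
$<^*$-increasing sequence $\seq{f_\beta}_{\beta<\mu^+}$ in ${}^\kappa\mu$ such
that for each $\beta<\mu^+$ of cofinality $\geq\kappa^{+4}$, either $\beta$ is
weakly good, or $\cof(\beta)=\eps^+$ for some cardinal $\eps$ of cofinality
$\kappa$.
\end{enumerate}
\end{clm}
\begin{proof}
Work in $W$. We prove (a) by induction on $\eps$. It is clear if $\eps=\rho$ or
$\cof(\eps)>\rho$. If $\cof(\eps)=\om$, take countable unions of sets from the
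families for smaller cardinals, and use (\ref{eq:arith}). So suppose
$\om<\kappa=\cof(\eps)\leq\rho<\eps$. Take $\seq{\eps_\alpha}_{\alpha<\kappa}$ as
in (P1) with $\eps_0\geq\rho$, and a $<^*$-cofinal
$G\sub\prod_\alpha\eps_\alpha^+$ of size $\eps^+$. Let
$\seq{y^\alpha_i}_{i<\eps_\alpha^+}$ be cofinal in $[\eps_\alpha]^{\leq\rho}$. For
$g\in G$, re-enumerate $\{y^\alpha_i\mid i\leq g(\alpha)\}$ as
$\seq{y^{\alpha,g}_i}_{i<\eps_\alpha}$. Given $a\in[\eps]^{\leq\rho}$, there is
$g\in G$ such that for all large $\alpha$, we have
$a\cap\eps_\alpha\sub y^{\alpha,g}_{i_\alpha}$ for some $i_\alpha<\eps_\alpha$. By
Fodor's lemma there is $\alpha'$ such that $i_\alpha<\eps_{\alpha'}$ for
unboundedly many $\alpha$. These $i_\alpha$ all lie in one set
$z=y^{\alpha'}_{i'}$. So
\[ a\sub\bigcup\{y^{\alpha,g}_i\mid\alpha<\kappa,\ i\in z\cap\eps_\alpha\}, \]
and there are only $\eps^+$ pairs $(g,z)$.

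For (b), let $\seq{\mu_\alpha}_{\alpha<\kappa}$ be an increasing sequence of
regular cardinals $>\kappa^{+3}$, cofinal in $\mu$. Since
$(\prod_\alpha\mu_\alpha,<^*)$ is $\mu^+$-directed, we can recursively choose an
increasing sequence $\seq{f_\beta}_{\beta<\mu^+}$ in it which meets the
requirement of (P2) at points of cofinality $\kappa^{+3}$. Let $\beta<\mu^+$ have
cofinality $\theta\geq\kappa^{+4}$. Applying (P2) along a club in $\beta$ of
ordertype $\theta$, we get an exact upper bound $h$ of $\vec f\rest\beta$ with
$\theta_\alpha=\cof(h(\alpha))>\kappa$ for all $\alpha$. Take an unbounded
$I\sub\kappa$ on which $\alpha\mapsto\theta_\alpha$ is strictly increasing or
constant. Then $(\prod_{\alpha\in I}\theta_\alpha,<^*)$ has true cofinality
$\theta$.

In the increasing case let $\eps=\sup_{\alpha\in I}\theta_\alpha$, a singular
cardinal of cofinality $\kappa$. The product is $\eps^+$-directed, and it has
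cofinality $\leq\eps^+$ by (a) with $\rho=\kappa$. So $\theta=\eps^+$. In the
constant case the constant is $\theta$, so there is a pointwise increasing
sequence $\seq{g_i}_{i<\theta}$ cofinal in $\prod_{\alpha\in I}h(\alpha)$. After
thinning it out, we get $\seq{d_i}_{i<\theta}$ increasing and cofinal in $\beta$
with $g_i<^*f_{d_i}\rest I<^*g_{i+1}$. For $\theta$ many $i$, both inequalities
hold on the same tail of $I$. That tail and those $d_i$ witness that $\beta$ is
weakly good.
\end{proof}

The next claim is the only further use of (A) or (B). Its proof passes through
versions of Viale's theorems on cofinalities \cite{Via} (in case (A) we need to
avoid the strong limit hypothesis). The use of stationary sets to obtain covering
goes back to Solovay \cite{Sol}.

\begin{clm}\label{clm:large}
We have $\pow(\chi)\sub W$. For every successor cardinal $\theta\in W$ above
$\delta$, there is an unbounded $A\sub\theta$ such that $[A]^{\leq\chi}\sub W$.
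\end{clm}
\begin{proof}
The first assertion is trivial in case (B). In case (A), take $Z\in W$ with
$Z\sub\om_2$ and $\om_2^{L[Z]}=\om_2$. By the theorem of Veli\v{c}kovi\'c quoted
above, $\pow(\om_1)\sub L[Z]$, and hence $\pow(\om_1)\sub L_{\om_2}[Z]\sub W$.

Let $\theta=\iota^+$. For $F:\theta\to\theta$ in $W$, let $A_F$ be the set of all
$\gamma$ such that $\{\beta<\theta\mid\cof(\beta)=\om\text{ and }F(\beta)=\gamma\}$
is stationary, in the sense of $V$. By Ulam's argument, there is $F$ with
$|A_F|=\theta$. Indeed, fix in $W$ a sequence of surjections
$e_\beta:\iota\to\beta$ for $0<\beta<\theta$, and let $F_i(\beta)=e_\beta(i)$.
Then $\theta=\bigcup_{i<\iota}A_{F_i}$. There is also $F:\theta\to\iota$ in $W$
with $A_F$ unbounded in $\iota$: take $i$ and $\gamma<\theta$ with
$|A_{F_i}\cap\gamma|=\iota$, and compose $F_i$ with a map $\theta\to\iota$ in $W$
which is injective on $\gamma$. It suffices to show that
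$[A_F]^{\leq\chi}\sub W$ for all $F$.

\smallskip\noindent\emph{Case (B).}
Let $j:V\to N$ witness that $\delta$ is $\theta$-strongly compact, and let
$\beta=\sup j[\theta]$. Then $\beta<j(\theta)$ and $\cof^N(\beta)<j(\delta)$. If
$C\sub\beta$ is club, then $j^{-1}[C]$ is $\om$-club in $\theta$, so
$j[A_F]\sub j(F)[C]$.

Suppose that $\iota$ is regular in $W$ but $\cof(\iota)<\delta$, and take
$F:\theta\to\iota$ with $A_F$ unbounded. Then $j[A_F]$ is unbounded in
$j(\iota)$, which is regular in $j(W)$. So $\cof^{j(W)}(\beta)=j(\iota)$, and
therefore $\theta=\cof(\beta)=\cof(j(\iota))<\delta$, a contradiction. Since
$\theta$ was arbitrary, every ordinal in $W$ of cofinality $<\delta$ has
cofinality $<\delta$ in $W$.

By elementarity, then, we can take $C\in j(W)$ of size $<j(\delta)$ in $j(W)$. For
$a\in[A_F]^{\leq\chi}$ we have $j(a)=j[a]\sub j(F)[C]$. So $a$ is covered by a set
in $W$ of size $<\delta$, and since $V_\delta\sub W$, we get $a\in W$.

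\smallskip\noindent\emph{Case (A).}
We first check:
\begin{enumerate}
\item[($*$)] For every sequence $\seq{\gamma_\alpha}_{\alpha<\om_1}$ from $A_F$,
there is an increasing continuous sequence $\seq{\beta_\alpha}_{\alpha<\om_1}$ in
$\theta$ such that $F(\beta_\alpha)=\gamma_\alpha$ for club many $\alpha$.
\end{enumerate}
By \cite{FJ}, $\MM$ implies that every projective stationary subset of
$[\her_\theta]^\om$ contains an increasing continuous $\in$-chain of length
$\om_1$. So it suffices, given a stationary $Z\sub\om_1$ and a Skolemized
structure on $\her_\theta$ in a countable language, to find a countable
elementary substructure $N$ with $\alpha=N\cap\om_1\in Z$ and
$F(\sup(N\cap\theta))=\gamma_\alpha$. We use a game from \cite{Vel}. In round $n$
of $\mathcal G_\alpha$, player I plays $p_n<\theta$ and player II plays
$q_n\in[p_n,\theta)$. Player II wins iff
$\Hull(\alpha\cup\{q_n\mid n<\om\})\cap\om_1=\alpha$. The game is closed, hence
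determined. Suppose I has a winning strategy for each $\alpha\in Z$. Take
increasing ordinals $q_n<\theta$, each closed under all these strategies. They
form a legal play against each strategy, and this play wins $\mathcal G_\alpha$
for club many $\alpha$, a contradiction. So II has a winning strategy for some
$\alpha\in Z$. Take $\beta>\om_1$ of cofinality $\om$, closed under that
strategy, with $\Hull(\beta)\cap\theta=\beta$ and $F(\beta)=\gamma_\alpha$. Letting
I play a sequence cofinal in $\beta$, we obtain $N$. This proves ($*$).

Now suppose that $\iota\geq\om_2$ is regular in $W$ but $\cof(\iota)=\om_1$, and
take $F:\theta\to\iota$ with $A_F$ unbounded. Let
$\seq{\iota_\alpha}_{\alpha<\om_1}$ be increasing, continuous and cofinal in
$\iota$. In $W$, choose an increasing continuous cofinal $c_\beta:\iota\to\beta$
for each $\beta<\theta$ of cofinality $\iota$. Also choose there, for each
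$\tau<\theta$, a function $g_\tau:\iota\to\iota$ eventually dominating
$F\circ c_\beta$ for all such $\beta<\tau$. Since $2^{\om_1}<\theta$, there is one
$h:\om_1\to\om_1$ such that for unboundedly many $\tau$, we have
$g_\tau(\iota_\alpha)<\iota_{h(\alpha)}$ for all $\alpha$. Pick
$\gamma_\alpha\in A_F$ above $\iota_\alpha$ and $\iota_{h(\alpha)}$, apply ($*$),
and let $\beta=\sup_\alpha\beta_\alpha$. Then $F$ is unbounded on every club in
$\beta$, so $\cof^W(\beta)=\iota$. For a suitable $\tau>\beta$ and club many
$\alpha$,
\[ \gamma_\alpha=F(\beta_\alpha)=F(c_\beta(\iota_\alpha))
<g_\tau(\iota_\alpha)<\iota_{h(\alpha)}, \]
a contradiction. Since $\theta$ was arbitrary, every ordinal in $W$ of cofinality
$\om_1$ has cofinality $\om_1$ in $W$.

Finally, let $F$ be arbitrary and let $a\in[A_F]^{\leq\om_1}$ be non-empty. Apply
($*$) to a sequence listing each element of $a$ stationarily often. Let $C\in W$
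be club in $\sup_\alpha\beta_\alpha$, of ordertype $\om_1$. Then $a\sub F[C]$, and
since $\pow(\om_1)\sub W$, we get $a\in W$.
\end{proof}

Let $\kappa_\xi,\lambda_n,\eta,\Theta$ be as in Definition \ref{dfn:Phi}, and let
$H=(\her_{\Theta^{++}})^W$. Both $\eta$ and $\Theta$ have cofinality $\om$. Every
limit cardinal in $(\lambda,\Theta]$ is singular in $W$, so every $W$-regular
cardinal in $H$ above $\lambda$ is a successor cardinal. Hence \emph{an ordinal in
$H$ with cofinality $>\lambda$ in either of $W,V$ has the same cofinality in
both}. We use this without further comment.

A \emph{hull} is a set $X\preccurlyeq H$ such that $\lambda\in X$ and, in $V$,
${}^\chi X\sub X$. Every hull contains $\eta$, $\Theta$, $\Theta^+$ and each
$\lambda_n$. Since $s\notin W$, no hull includes $s$.

\begin{clm}\label{clm:enlarge}
Let $X_0$ be a hull or empty. There is a hull which includes $X_0$, contains
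finitely many given elements of $H$, and is cofinal in each of finitely many
given successor cardinals in $(\delta,\Theta^+]$.
\end{clm}
\begin{proof}
Let $A$ consist of $\lambda$, the given elements, the elements of $X_0$, and the
elements of the sets provided by Claim \ref{clm:large} for the given cardinals.
Then $[A]^{\leq\chi}\sub W$. Fix Skolem functions for $H$ in $W$. For
$a\in[A]^{\leq\chi}$, let $X_a$ be the closure of $a$ under these functions and
under $\chi$-sequences, as computed in $W$. In $W$ there is an injection of $X_a$
into $\pow(\chi)$. Since $\pow(\chi\times\chi)\sub W$, it follows that $X_a$ is
closed under $\chi$-sequences in $V$. The $X_a$ form a $\chi^+$-directed family,
so their union is as required.
\end{proof}

We record two elementary facts. Let $X\preccurlyeq H$. If $\zeta<\Theta^+$ is a
limit point of $X\cap\OR$, write $\zeta^X$ for the least ordinal $\geq\zeta$ in
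$X$. For any set of ordinals $D\in X$,
\begin{equation}\label{eq:limit}
\zeta\text{ is a limit point of }D\iff\zeta^X\text{ is a limit point of }D.
\end{equation}
For if $D\cap\zeta^X$ is bounded in $\zeta^X$, it has a bound in
$X\cap\zeta^X\sub\zeta$; and otherwise $D\cap X$ is cofinal in $X\cap\zeta^X$. In
particular, $\cof^W(\zeta^X)\geq\cof(\zeta)$. Second, for any infinite cardinal
$\eps\in X$ with $\eps\leq\Theta$,
\begin{equation}\label{eq:count}
|X\cap\eps^+|\leq|X\cap\eps|^+,
\end{equation}
since each $\gamma\in X\cap\eps^+$ injects into $\eps$ via a map in $X$. So if $X$
is cofinal in $\eps^+$, then $|X\cap\eps|=\eps$.

\begin{clm}\label{clm:cover}
Let $X$ be a hull and let $Y\in X$ be a set of ordinals of size $\eps>\delta$.
Suppose that $\cof(\eps)\leq\chi$ and $X$ is cofinal in $\eps^+$. Then every
$B\sub X\cap Y$ of size $<\eps$ is included in some $y\in X$ with $y\sub Y$ and
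$|y|<\eps$.
\end{clm}
\begin{proof}
By (\ref{eq:arith}), $X$ contains an enumeration of $[Y]^{\leq\chi}\cap W$ of
length $\eps^+$. The set $[B]^{\leq\chi}$ is included in $W$ and has size $<\eps$,
so all its elements are listed before some stage in $X\cap\eps^+$. Hence there is
a sequence $\seq{b_i}_{i<\eps}\in X$ of elements of $[Y]^{\leq\chi}$ in which they
all occur. Let $y_\alpha=\bigcup_{i<\alpha}b_i$ for $\alpha<\eps$. Suppose no
$y_\alpha$ includes $B$. Choose a point of $B\setminus y_\alpha$ for each $\alpha$
in a cofinal subset of $\eps$ of size $\leq\chi$. The set of chosen points is some
$b_i$, which is absurd. So $B\sub y_\alpha$ for some $\alpha$, and we can take
$\alpha\in X$, since $|X\cap\eps|=\eps$.
\end{proof}

We can now prove the two halves of the theorem.

\begin{clm}\label{clm:W}
$\Phi(\lambda)$ is true in $W$.
\end{clm}
\begin{proof}
Let $X$ be a hull cofinal in $\eta^+$ and in $\Theta^+$. Then $|X\cap\eta|=\eta$
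and $|X\cap\Theta|=\Theta$. There is $k\geq1$ such that, with $\rho=\lambda_k$ and
$\rho'=\eta^{+\rho}$:
\begin{enumerate}[label=(\roman*)]
\item every subset of $X\cap\eta$ of size $\leq\lambda_1$ is covered by a set in
$X$ of size $\leq\rho$, and
\item every subset of $X\cap\Theta$ of size $\leq\lambda_1$ is covered by a set in
$X$ of size $\leq\rho'$.
\end{enumerate}
For otherwise a union of countably many counterexamples would contradict Claim
\ref{clm:cover}, applied with $Y=\eta$ or $Y=\Theta$. Let
\[ X^*=\bigcup\{y\in X\mid|y|\leq\rho\}
=\{f(\alpha)\mid f\in X\text{ is a function on }\rho,\ \alpha<\rho\}. \]
Then $X\cup\rho\sub X^*\preccurlyeq H$, by the usual argument. The closure of a
set of ordinals in $X$ of size $\leq\rho$ is again such a set. So, since $X$ is
closed under $\om$-sequences, $X^*\cap\OR$ is closed under suprema of
$\om$-sequences. Likewise, by (i), $X^*$ contains every limit point of
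$X\cap\eta$ of cofinality $\leq\lambda_1$.

We next find a gap in $X^*$. Pick $\xi_0\in s\setminus X$ and let
$\theta=\rho^{+(\xi_0+1)}$. Then $\theta<\eta$, and $\theta\notin X$ since $\xi_0$
is definable from $\theta$ and $\rho$. Let $\zeta$ be the supremum of the first
$\theta$ ordinals in $X$. As $\cof(\zeta)=\theta$, we have $\zeta\notin X$. So
$\zeta<\zeta^X<\eta$ and $\cof(\zeta^X)\geq\theta>\rho$. Set
\[ \Delta_0=\eta^{+\zeta}\quad\text{and}\quad\Delta=\eta^{+\zeta^X}. \]
Then $\Delta\in X$ and $\cof(\Delta)>\rho$. An ordinal in $X\cap[\eta,\Delta)$ has
cardinality $\eta^{+\alpha}$ for some $\alpha\in X\cap\zeta^X\sub\zeta$, so
$X\cap\Delta\sub\Delta_0$. For $y\in X$ of size $\leq\rho$ we have
$\sup(y\cap\Delta)\in X\cap\Delta$. Therefore
\begin{equation}\label{eq:gap}
X^*\cap\Delta\sub\Delta_0.
\end{equation}

We show that $\Delta$ witnesses $\Phi(\lambda)$ in $W$. Fix $\xi<\lambda$, and let
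$\kappa=\kappa_\xi$ and $\nu=\eta^{+(\zeta+\kappa)}$. Then $\kappa<\lambda_1$, the
cardinal $\nu$ is singular of cofinality $\kappa$, and
$\rho'<\Delta_0<\nu<\Delta$. Let $\mu$ be the supremum of the first $\nu$ ordinals
in $X$. Then $\nu\leq\mu<\Theta$ and $\cof(\mu)=\kappa$. By (\ref{eq:count}),
$\mu$ is a limit of cardinals in $X$. So $\mu=\eta^{+\alpha}$, where $\alpha$ is a
limit point of $X\cap\eta$ of cofinality $\kappa$. Hence $\alpha,\mu\in X^*$, and
$\mu\geq\Delta$ by (\ref{eq:gap}). The main point is that
\begin{equation}\label{eq:chang}
|X^*\cap\mu|=\nu<|X^*\cap\mu^+|.
\end{equation}

For the equality, let $\eps\in X\cap[\rho,\mu)$ be a cardinal. By Claim
\ref{clm:pcf}(a), $X$ contains a sequence $\seq{y_\beta}_{\beta<\eps^+}$ cofinal
in $[\eps]^{\leq\rho}\cap W$. By elementarity, $X^*\cap\eps$ is the union of the
$y_\beta$ with $\beta\in X$, so it has size at most $|X\cap\eps^+|\cdot\rho<\nu$.
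Such $\eps$ are cofinal in $\mu$, so the equality follows.

For the inequality, take $\seq{y_\beta}_{\beta<\mu^+}\in X^*$ cofinal in
$[\mu]^{\leq\rho'}\cap W$. By (ii) and elementarity, every subset of $X\cap\mu$ of
size $\leq\kappa$ is included in some $y_\beta$ with $\beta\in X^*$. Suppose
$|X^*\cap\mu^+|\leq\nu$, and write $X^*\cap\mu^+$ as an increasing union
$\bigcup_{i<\kappa}J_i$ of sets of size $<\nu$. Since $|X\cap\mu|=\nu>\rho'$, we
can pick $b_i\in(X\cap\mu)\setminus\bigcup_{\beta\in J_i}y_\beta$ for each
$i<\kappa$. But then no $y_\beta$ with $\beta\in X^*$ contains all the $b_i$, a
contradiction. This proves (\ref{eq:chang}).

Now suppose that in $W$, $\mu$ does not reflect below $\Delta$. Then there are a
sequence $\seq{x_\beta}_{\beta<\mu^+}$ and a bound $\Delta'<\Delta$ such that no
cardinal in $(\Delta',\Delta)$ is as required in Definition \ref{dfn:Phi}. By
elementarity we can take both in $X^*$, and then $\Delta'<\nu<\Delta$ by
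(\ref{eq:gap}). Since $\kappa\sub X^*$, we have $x_\beta\sub X^*\cap\mu$ for all
$\beta\in X^*\cap\mu^+$.

By (\ref{eq:chang}), and since $\nu^+<\mu$, the supremum of the first $\nu^+$
ordinals in $X^*$ is below $\mu^+$. Let $C\in W$ be club in that supremum, of
ordertype $\nu^+$. As $X^*\cap\OR$ is $\om$-closed, $|C\cap X^*|=\nu^+$. The set
$U=\bigcup_{\beta\in C}x_\beta$ belongs to $W$ and has size $\leq\nu^+$, and
$|U\cap X^*|\leq\nu$ by (\ref{eq:chang}). Taking an initial segment of an
enumeration of $U$ in $W$, we get $U_0\in W$ of size $\leq\nu$ with
$U\cap X^*\sub U_0$. Then
\[ S=\{\beta\in C\mid x_\beta\sub U_0\} \]
belongs to $W$ and includes $C\cap X^*$. So $|S|=\nu^+$ and
$|\bigcup_{\beta\in S}x_\beta|\leq\nu$, contradicting the choice of $\Delta'$.
\end{proof}

\begin{clm}\label{clm:V}
$\Phi(\lambda)$ is false in $V$.
\end{clm}
\begin{proof}
Suppose that $\Delta$ and $\seq{\mu_\xi}_{\xi<\lambda}$ witness $\Phi(\lambda)$ in
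$V$. Then $\cof^W(\mu_\xi)=\kappa_\xi$. Let $X_0$ be a hull cofinal in $\Theta^+$.
For each $\xi\in s$, make the following choices. Let $\vec f^{\,\xi}\in W$ be as
in Claim \ref{clm:pcf}(b) for $\mu_\xi$. Let $\gamma_\xi$ be the supremum of the
first $\mu_\xi^+$ ordinals in $X_0$, and let $c_\xi\in W$ be an increasing
continuous cofinal map $\mu_\xi^+\to\gamma_\xi$. Then
\[ E_\xi=\{\beta<\mu_\xi^+\mid c_\xi(\beta)\text{ is a limit point of }
X_0\cap\OR\} \]
is club in $\mu_\xi^+$. (It need not be in $W$, which is why we need reflection in
$V$.)

We apply reflection to the sequences $\seq{\rg(f^\xi_\beta)}_{\beta\in E_\xi}$.
Since $\cof(\Delta)>\chi$, we can recursively choose cardinals
$\eta=\sigma_0<\sigma_1<\dots<\Delta$, and for $\xi\in s$ and $m<\om$, a cardinal
$\nu_{\xi m}$ and a set $S_{\xi m}\sub E_\xi$ of ordertype $\nu_{\xi m}^+$, such
that
\begin{equation}\label{eq:S}
\sigma_m<\nu_{\xi m}^+<\sigma_{m+1}\quad\text{and}\quad
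\Big|\bigcup_{\beta\in S_{\xi m}}\rg(f^\xi_\beta)\Big|\leq\nu_{\xi m}.
\end{equation}
Let $\sigma=\sup_m\sigma_m$, $\beta_{\xi m}=\sup S_{\xi m}$ and
$\zeta_{\xi m}=c_\xi(\beta_{\xi m})$. Each $\zeta_{\xi m}$ is a limit point of
$X_0\cap\OR$, of cofinality $\nu_{\xi m}^+$. Let $Z$ be the set of all these
ordinals $\zeta_{\xi m}$, so $|Z|\leq\chi$.

We first find a set $Y\in W$, with $Y\sub\Theta^+$ and $|Y|\leq\sigma$, which has
every element of $Z$ as a limit point. Choose $Y\in W$ with
$Z\sub Y\sub\Theta^+$ and with $\eps=\max(|Y|,\sigma)$ least possible. Working in
$W$, add to $Y$ a club of minimal ordertype in each limit ordinal in $Y$ of
cofinality $\leq\sigma$. This does not change $\eps$. As $X_0\cap\OR$ is
$\om$-closed, each element of $Z$ is now a limit point of $Y\cap X_0$. So there is
$B\sub Y\cap X_0$ of size $\leq\sigma$ having all of them as limit points. Suppose
$\eps>\sigma$. Then $\cof(\eps)\leq\chi$, since otherwise a proper initial segment
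of an enumeration of $Y$ of length $\eps$ in $W$ would cover $Z$. Apply Claim
\ref{clm:cover} to a hull which includes $X_0\cup\{Y\}$ and is cofinal in
$\eps^+$. We get $y\in W$ of size $<\eps$ with $B\sub y\sub Y$. The closure of $y$
covers $Z$, contradicting the minimality of $\eps$. So $Y$ is as desired.

Let $X$ be a hull which includes $X_0\cup\{Y\}$ and is cofinal in $\sigma^+$. Fix
$\xi\in s\setminus X$. Then $\kappa_\xi\notin X$. From now on we drop the index
$\xi$. Let $X'$ be a hull which includes $X\cup\{c,\vec f\,\}$. We show that
\begin{equation}\label{eq:improve}
\zeta_m\leq\zeta_m^{X'}<\zeta_m^X\quad\text{for all }m<\om.
\end{equation}

Fix $m$. It suffices to see that $\zeta_m^{X'}\notin X$. By (\ref{eq:limit}),
$\zeta_m^{X'}$ is a limit point of $\rg(c)$, and it is below $\gamma$ since $X_0$
is cofinal in $\gamma$. So $\zeta_m^{X'}=c(\beta')$ for some limit ordinal
$\beta'\in X'$, and $\cof^W(\beta')\geq\nu_m^+>\eta>\kappa^{+4}$.

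Suppose that $\beta'$ is weakly good in $W$, and take witnesses $D,I\in X'$. By
(\ref{eq:limit}) applied to $c[D]$, the set $D\cap\beta_m$ is cofinal in
$\beta_m$. We now use the interleaving argument by which Chang's conjecture
refutes good scales (see \cite{FM}). Choose increasing sequences
$\seq{d_i}_{i<\nu_m^+}$ from $D$ and $\seq{b_i}_{i<\nu_m^+}$ from $S_m$ with
$d_i<b_i<d_{i+1}$. For each $i$ there is $\alpha\in I$ such that
\[ f_{d_i}(\alpha)<f_{b_i}(\alpha)<f_{d_{i+1}}(\alpha). \]
One $\alpha$ works for $\nu_m^+$ many $i$. By the choice of $D$ and $I$, the
values $f_{b_i}(\alpha)$ for those $i$ are pairwise distinct, contradicting
(\ref{eq:S}).

So $\beta'$ is not weakly good in $W$. By Claim \ref{clm:pcf}(b), $W$ satisfies
that $\cof(\zeta_m^{X'})$ is the successor of a cardinal of cofinality $\kappa$.
Thus $\kappa$ is definable over $H$ from $\zeta_m^{X'}$. Since $\kappa\notin X$,
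this proves (\ref{eq:improve}).

Finally, consider the product $\prod_{m<\om}\zeta_m^X$ as computed in $W$; the
sequence $\seq{\zeta_m^X}_{m<\om}$ belongs to $X$. By (\ref{eq:limit}), each
$\zeta_m^X$ is a limit point of $Y$. As $\sigma$ is singular in $W$, we get
$\sigma_m<\cof^W(\zeta_m^X)<\sigma$. So in $W$, the product is $\sigma^+$-directed
under $<^*$, and it has the cofinal subset $\prod_m(Y\cap\zeta_m^X)$, of size
$\leq\sigma^+$ by (\ref{eq:arith}). Hence it has a $<^*$-increasing cofinal
sequence $\seq{g_i}_{i<\sigma^+}$ in $W$, and we can take this sequence in $X$.

The function $m\mapsto\zeta_m^{X'}$ belongs to $X'$, hence to $W$, and by
(\ref{eq:improve}) it lies in the product. Since $X$ is cofinal in $\sigma^+$,
this function is eventually dominated by some $g_i$ with $i\in X$. But for every
$m$ we have $g_i(m)\in X\cap\zeta_m^X$, and so
$g_i(m)<\zeta_m\leq\zeta_m^{X'}$. This is a contradiction.
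\end{proof}

Claims \ref{clm:W} and \ref{clm:V} prove the theorem.
\end{proof}

\begin{ques}
Is $\MM+\Phi$ consistent, relative to large cardinals? If it is inconsistent,
then Theorem \ref{tm:MM} gives the Caicedo--Veli\v{c}kovi\'c conjecture in full.
\end{ques}

\begin{ques}
Can the ordinal parameter in Theorem \ref{tm:MM} be removed? Our proof uses it
only when $\Phi$ holds.
\end{ques}

\begin{ques}
Does Theorem \ref{tm:MM} follow from $\PFA$, at least for countable sequences?
\end{ques}

\end{document}
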